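\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}

\title{The sharp Hamilton--Ivey estimate in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
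We find the sharp form of the Hamilton--Ivey estimate. Consider a Ricci flow on a compact three-manifold, or on a compact manifold of dimension $n\ge4$ with positive isotropic curvature and no nontrivial incompressible space forms. We prove that the curvature operator is bounded below by $-(1+o(1))\frac{\scal}{2(n-1)\log \scal}$ as $\scal\to\infty$. Neckpinches attain this bound in every dimension. For $n=3$, the constant is one half of that of Hamilton and Ivey.

The proof deforms the cone of nonnegative curvature operators outward and analyzes a point of contact to second order. Half of the estimate comes from Hamilton's ODE, and the other half from a gradient term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine how negative the curvature of a Ricci flow can be near a singularity, in dimension three and under positive isotropic curvature (PIC) in higher dimensions. Let $\nu$ be the smallest eigenvalue of the curvature operator, normalized so that $\nu=1$ on the unit sphere. The estimate of Hamilton~\cite{Ham95} and Ivey~\cite{Ive93}, which underlies the singularity analysis of Perelman~\cite{Per02}, shows that a flow on a compact three-manifold satisfies
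\begin{equation}\label{eq:HI}
\nu\ge-(1+o(1))\,\frac{\scal}{2\log\scal}\qquad\text{as }\scal\to\infty .
\end{equation}

Our main result gives the optimal estimate of this kind for every $n\ge3$.

\begin{theorem}\label{thm:main}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow on a compact manifold $M^n$, with $T<\infty$. If $n\ge4$, assume that $g(0)$ has positive isotropic curvature and that $M$ contains no nontrivial incompressible $(n-1)$-dimensional space forms. If $n=3$, no assumption is needed. Then, for every $\varepsilon>0$, there is a constant $N$ such that
\[
\nu\ge-\Bigl(\frac1{2(n-1)}+\varepsilon\Bigr)\frac{\scal}{\log\scal}
\]
at every point where $\scal\ge N$. For each $n\ge3$, the constant $\frac1{2(n-1)}$ cannot be lowered, even on $\bS^n$.
\end{theorem}

Pinching estimates in higher dimensions begin with Hamilton~\cite{Ham97}, who proved a logarithmic estimate, with unspecified constants, for four-manifolds with PIC. Zhang~\cite{Zha15} obtained a logarithmic estimate for locally conformally flat flows. For $n\ge12$, Brendle~\cite{Bre19} used the pinching cones of B\"ohm and Wilking~\cite{BW08} to show that a PIC flow satisfies
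\[
R+f(\scal)\,\id\owedge\id\in C_{\mathrm{PIC2}}
\]
for some function $f$ with $f(s)/s\to0$. This was extended to $n\ge9$ by Chen~\cite{Che24}, to $n\in\{7,8\}$ by Cho~\cite{Cho26}, and to all $n\ge5$ by Brendle and Tsiamis~\cite{BT26}. In the other direction, the neckpinches of Angenent and Knopf~\cite{AK04,AK07} show that the order $\scal/\log\scal$ cannot be improved.

These works leave two questions open. The first is whether the curvature operator of a PIC flow obeys a logarithmic bound when $n\ge5$. The second is the value of the best constant, which to our knowledge was not known in any dimension. Theorem~\ref{thm:main} answers both. For $n=3$, it replaces the number $2$ in~\eqref{eq:HI} by $4$. The threshold $N$ is obtained by contradiction and is not explicit.

For the Ricci tensor, the sharp constant is independent of the dimension.

\begin{corollary}\label{cor:ricci}
Under the assumptions of Theorem~\ref{thm:main}, for every $\varepsilon>0$ there is a constant $N$ such that
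\[
\Ric\ge-\Bigl(\frac12+\varepsilon\Bigr)\frac{\scal}{\log\scal}\,g
\]
wherever $\scal\ge N$. The constant $\frac12$ is optimal for each $n\ge3$.
\end{corollary}

\subsection{Strategy of the proof}
We consider the convex cones
\[
C(b):=\{R: R+b\,\Ric(R)\owedge\id\ge0\},\qquad b\ge0,
\]
which deform the cone of nonnegative curvature operators outward. Both results follow from the next theorem. Its hypothesis, stated in Definition~\ref{def:standard}, is that every blow-up limit is a cylinder or has positive curvature operator.

\begin{theorem}\label{thm:technical}
Suppose that a Ricci flow on a compact manifold of dimension $n\ge3$ has standard singularity models. For every $\alpha\in(0,2)$, there is a constant $N$ such that
\[
R\in C\Bigl(\frac1{\alpha\log\scal}\Bigr)\qquad\text{wherever }\scal\ge N .
\]
\end{theorem}

The construction is modeled on the second family of pinching cones in~\cite[\S4]{Bre19} and~\cite[\S4]{BT26}. There, a curvature inequality is relaxed by a multiple of the Ricci tensor. The terms of first order in the parameter then cancel, and a term of second order drives the pinching. As in~\cite[Proposition 4.3]{BT26}, one need not verify the evolution inequality on parts of the boundary that the curvature cannot reach. We do not claim that $C(b)$ is invariant under Hamilton's ODE. Instead, we observe that the flow can touch $\partial C(b)$ at high curvature only near the curvature operator of $\bS^{n-1}\times\bR$.

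Near the cylinder, the second order term in the ODE accounts for the range $\alpha<1$. This is the limit of the ODE method, as we explain in Section~\ref{sec:sharp}. To reach $\alpha<2$, we retain the term $|\nabla e|^2$, where $e$ is the lowest eigenvector of the Ricci tensor. This term may vanish at the point of contact. However, $\Ric(e,e)$ is negative along the neck, so the Bochner formula forces $\dv e$ to grow linearly in the axial direction. The Gaussian average of $|\nabla e|^2$ in the distant past is therefore bounded below, and its contribution equals that of the ODE.

Blowing up at a point where a pinching ratio is extremal is familiar from the work of White~\cite{Whi03} and Haslhofer and Kleiner~\cite{HK17} on mean curvature flow. The role of the Gaussian variance is suggested by the analysis of neutral modes in~\cite{FK92,AK07}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:cones} contains the algebraic estimates near the cylinder. In Section~\ref{sec:contact}, we show that contact with $\partial C(b)$ at one point forces contact to order $b^2$ in the past. We estimate the gradient term and prove the lower bounds in Section~\ref{sec:gradient}, and we prove their sharpness in Section~\ref{sec:sharp}.

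\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$, $m:=n-1$, and $\sigma:=\scal$. We view an algebraic curvature operator $R$ as a symmetric endomorphism of $\Lambda^2\bR^n\cong\so(n)$, with $\la R(e_i\wedge e_j),e_k\wedge e_l\rg=R_{ijkl}$. The Kulkarni--Nomizu product is
\[
(A\owedge B)_{ijkl}=A_{ik}B_{jl}-A_{il}B_{jk}-A_{jk}B_{il}+A_{jl}B_{ik}.
\]
If $A$ has eigenvalues $a_i$, then $A\owedge\id$ and $A\owedge A$ have eigenvalues $a_i+a_j$ and $2a_ia_j$, for $i<j$.

In an evolving orthonormal frame, the Ricci flow satisfies $\partial_tR=\Delta R+\cQ(R)$; see~\cite{Ham86}. If $\{\omega_k\}$ is an orthonormal eigenbasis of $R$ with eigenvalues $\mu_k$, then
\begin{equation}\label{eq:Q}
\la\cQ(R)\omega,\omega\rg=2|R\omega|^2+\sum_{k,l}\mu_k\mu_l\,\la[\omega_k,\omega_l],\omega\rg^2 .
\end{equation}
Taking traces gives
\begin{equation}\label{eq:traces}
(\partial_t-\Delta)\Ric_{ik}=2\sum_{p,q}R_{ipkq}\Ric_{pq},\qquad(\partial_t-\Delta)\sigma=2|\Ric|^2 .
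\end{equation}

We write $\ell_b(R):=R+b\,\Ric(R)\owedge\id$, so that $C(b)=\{R:\ell_b(R)\ge0\}$ and
\begin{equation}\label{eq:ric-ell}
\Ric(\ell_b(R))=(1+(n-2)b)\Ric(R)+b\,\sigma\id .
\end{equation}
This is the transformation $\ell_{b,b}$ of~\cite{BW08}. The formula of B\"ohm and Wilking, recalled in~\cite[\S2]{BT26}, gives
\[
\ell_b^{-1}\cQ(\ell_b(R))=\cQ(R)+2b\,\Ric(R)\owedge\Ric(R)+O(b^2|R|^2)
\]
for small $b$. Hence, for $S=\ell_b(R)$,
\begin{equation}\label{eq:BW}
\ell_b(\cQ(R))=\cQ(S)-2b\,\Ric(S)\owedge\Ric(S)+O(b^2|R|^2).
\end{equation}

\begin{definition}\label{def:standard}
A Ricci flow on $M\times[0,T)$ has \textbf{standard singularity models} if the following holds for every sequence $(x_j,t_j)$ with $\sigma(x_j,t_j)\to\infty$. After passing to a subsequence, the pointed flows rescaled by $\sigma(x_j,t_j)$ converge smoothly, up to and including time $t_j$, to a complete ancient solution. This solution either has positive curvature operator or is a quotient of the shrinking round cylinder $\bS^{m}\times\bR$.
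\end{definition}

\begin{proposition}\label{prop:standard}
The flows in Theorem~\ref{thm:main} have standard singularity models.
\end{proposition}

\begin{proof}
This combines known results. By the canonical neighborhood theorem, the rescaled flows subconverge to an ancient $\kappa$-solution. This means a complete, non-flat, $\kappa$-noncollapsed ancient solution with bounded curvature, which has nonnegative sectional curvature if $n=3$, and is uniformly PIC and weakly PIC2 if $n\ge4$. See~\cite[\S12]{Per02} for $n=3$, \cite{CZ06} for $n=4$, and~\cite{Bre19} for $n\ge12$. The only obstacle to lower dimensions in~\cite{Bre19} is the construction of pinching cones, and~\cite[Theorem 1.3]{BT26} supplies these for all $n\ge5$.

For $n=3$, the strong maximum principle~\cite{Ham86} gives the required alternative. For $n\ge4$, the universal cover of the limit is a shrinking cylinder, the Bryant soliton, a shrinking sphere, or Perelman's ancient solution~\cite{BN23,BDNS23}. The last three are rotationally symmetric with positive sectional curvature, so they have positive curvature operator.
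\end{proof}

The topological assumption in Theorem~\ref{thm:main} enters only through this proposition.

\section{The family of cones $C(b)$ near the cylinder}\label{sec:cones}

In view of~\eqref{eq:BW}, we must compare $\cQ(S)$ with $\Ric(S)\owedge\Ric(S)$ for nonnegative operators $S$ close to a cylinder. In this section, $c$ and $C$ denote positive constants depending only on $n$.

For a unit vector $v$, let $\fh_v:=\Lambda^2v^\perp\cong\so(m)$. The orthogonal projection $P_v$ onto $\fh_v$ is the curvature operator of the unit cylinder with axis $v$. For a subspace $\fh\subset\so(n)$ with orthonormal basis $\{\eta_k\}$ and orthogonal projection $P_\fh$, we set
\[
d(\fh)^2:=\sum_{k,l}\bigl|(1-P_\fh)[\eta_k,\eta_l]\bigr|^2 .
\]
We first record a quantitative form of the rigidity of the subalgebra $\so(m)\subset\so(n)$.

\begin{lemma}\label{lem:rigid}
If $P_\fh$ is sufficiently close to the set $\{P_v:|v|=1\}$, then there is a unit vector $v$ with $|P_\fh-P_v|\le C\,d(\fh)$.
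\end{lemma}

\begin{proof}
Choose $v$ minimizing $|P_\fh-P_v|$, and write $\fh$ as the graph of a linear map $\varphi:\fh_v\to\fh_v^\perp$. Then $P_\fh-P_v=\varphi+\varphi^*+O(|\varphi|^2)$. Infinitesimal rotations of $v$ correspond to the maps $X\mapsto[X,\xi]$ with $\xi\in\fh_v^\perp$, which form the space $\mathcal B$ of coboundaries. By minimality, the component of $\varphi$ in $\mathcal B$ is $O(|\varphi|^2)$.

For $X,Y\in\fh_v$, the component of $[X+\varphi(X),Y+\varphi(Y)]$ orthogonal to $\fh$ equals
\[
\delta\varphi(X,Y)+O(|\varphi|^2|X||Y|),\qquad
\delta\varphi(X,Y):=[X,\varphi(Y)]-[Y,\varphi(X)]-\varphi([X,Y]).
\]
The kernel of $\delta$ is $\mathcal B$, because $H^1(\so(m),\bR^m)=0$. For $m\ge3$ this is Whitehead's lemma, and for $m=2$ every $\varphi$ lies in $\mathcal B$. Therefore $d(\fh)\ge c|\varphi|-C|\varphi|^2$, and the assertion follows.
\end{proof}

Given an algebraic curvature operator $S$, let $\mu_1\le\mu_2\le\dots$ be its eigenvalues and let $\omega_1,\omega_2,\dots$ be a corresponding orthonormal eigenbasis. We define
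\begin{equation}\label{eq:theta-r}
\theta:=\mu_1+\dots+\mu_m,\qquad r:=\lambda_{\min}(\Ric(S)).
\end{equation}
On the cylinder, $\mu_1=\theta=r=0$. The next proposition shows that $r$ drives the growth of $\theta$, and that $\theta$ drives the growth of $\mu_1$.

\begin{proposition}\label{prop:algebra}
Suppose that $S\ge0$ is sufficiently close to $P_{v_0}$ for some unit vector $v_0$. Then the following properties hold.
\begin{enumerate}[(i)]
\item For $1\le i\le m$, we have $\la(\Ric(S)\owedge\Ric(S))\omega_i,\omega_i\rg\le Cr$.
\item We have $\la\cQ(S)\omega_1,\omega_1\rg\ge c\,\theta$.
\item We have $\sum_{i=1}^m\la\cQ(S)\omega_i,\omega_i\rg\ge c\,r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\frac12\le\mu_k\le2$ for $k>m$. Let $\fh$ be the span of the corresponding eigenvectors. Since $S\ge0$, every term in~\eqref{eq:Q} for $\cQ(S)$ is nonnegative.

\smallskip\noindent\textbf{Property (i).}
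Let $e$ be a unit eigenvector of $\Ric(S)$ with eigenvalue $r$. It is close to $\pm v_0$, so we may assume that $\la S\eta,\eta\rg\ge\frac12|\eta|^2$ for $\eta\in\fh_e$. The trace of $S$ over the $m$-dimensional space $\fh_e^\perp=e\wedge e^\perp$ equals $r$. It follows that $\mu_i\le\theta\le r$ for $i\le m$, and that $\la S\eta,\eta\rg\le r|\eta|^2$ for $\eta\in\fh_e^\perp$.

Write $\omega_i=\omega'+\omega''$ with $\omega'\in\fh_e^\perp$ and $\omega''\in\fh_e$. Then
\[
\tfrac12|\omega''|^2\le\la S\omega'',\omega''\rg\le2\la S\omega_i,\omega_i\rg+2\la S\omega',\omega'\rg\le4r .
\]
The operator $\Ric(S)\owedge\Ric(S)$ preserves this splitting. It is at most $Cr$ on $\fh_e^\perp$ and at most $C$ on $\fh_e$. This proves (i).

\smallskip\noindent\textbf{Property (ii).}
In~\eqref{eq:Q}, we keep the terms in which one index lies in $\{2,\dots,m\}$ and the other exceeds $m$. Since the inner product is $\mathrm{ad}$-invariant, we obtain
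\[
\la\cQ(S)\omega_1,\omega_1\rg\ge\sum_{i=2}^m\mu_i\,\bigl|P_\fh[\omega_i,\omega_1]\bigr|^2 .
\]
If $S=P_{v_0}$, then $\omega_i=v_0\wedge v_i$ for an orthonormal basis $v_1,\dots,v_m$ of $v_0^\perp$. In that case $|P_\fh[\omega_i,\omega_1]|=|v_i\wedge v_1|=1$ for $2\le i\le m$. By compactness, $|P_\fh[\omega_i,\omega_1]|^2\ge\frac12$ when $S$ is close to $P_{v_0}$. Finally, $\mu_2+\dots+\mu_m\ge\frac12\theta$, because $m\ge2$. This proves (ii).

\smallskip\noindent\textbf{Property (iii).}
Keeping the terms in~\eqref{eq:Q} with $k,l>m$ shows that the sum in (iii) is at least $\frac14d(\fh)^2$. By (ii), it is also at least $c\,\theta$. On the other hand, the vector $v$ from Lemma~\ref{lem:rigid} satisfies
\[
r\le\Ric(S)(v,v)=\tr\bigl((1-P_v)S\bigr)\le\theta+2\tr\bigl((1-P_v)P_\fh\bigr)=\theta+|P_\fh-P_v|^2\le\theta+C\,d(\fh)^2 .
\]
Combining these bounds proves (iii).
\end{proof}

\section{The flow near a point of contact}\label{sec:contact}

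In this section and the next, we fix a flow on a compact manifold with standard singularity models. Each model has $R\ge0$ and $\Ric\owedge\id>0$. Arguing by contradiction, we find a constant $\sigma_0>1$ such that $\Ric\owedge\id>0$ on $\{\sigma\ge\sigma_0\}$. On this set, the function
\[
B:=\min\{b\ge0:R\in C(b)\}
\]
is continuous and scale invariant, and $R\in C(b)$ for all $b\ge B$. Moreover, $B\to0$ uniformly as $\sigma\to\infty$.

We fix $\alpha\in(1,2)$ and define
\[
F:=\alpha\log\sigma-\frac1B\qquad\text{on }\{\sigma\ge\sigma_0\},
\]
with $F=-\infty$ where $B=0$. Our goal is to bound $F$ from above. Until the proof of Theorem~\ref{thm:technical}, \emph{we assume that $F$ is unbounded above}.

Let $\bar g(t):=ds^2+2(m-1)|t|\,g_{\bS^m}$ be the shrinking cylinder. Its nonzero Ricci eigenvalues equal $\frac1{2|t|}$, and its scalar curvature is $\frac m{2|t|}$. We write
\[
\Omega_L:=\bS^m\times[-L,L]\times[-L,-1],
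\]
and we fix a point $z$ with $s=0$ and $t=-1$.

\begin{lemma}\label{lem:blowup}
There exist positive numbers $\beta_j\to0$ and Ricci flows $g_j$ with the following properties. For each $L>1$, the flow $g_j$ is defined on $\Omega_L$ for large $j$, and $g_j\to\bar g$ smoothly on $\Omega_L$. If we set
\begin{equation}\label{eq:b}
b:=\Bigl(\frac1{\beta_j}+\alpha\log\frac{\sigma}{\sigma(z)}\Bigr)^{-1},\qquad S:=\ell_b(R),
\end{equation}
where the curvatures are those of $g_j$, then $S\ge0$ on $\Omega_L$ for large $j$, and $S$ has a null vector at $z$.
\end{lemma}

\begin{proof}
Since $M$ is compact, there are points $(x_j,t_j)$ such that $F(x_j,t_j)\to\infty$ and $F\le F(x_j,t_j)$ at all times $t\le t_j$. Let $\sigma_j:=\sigma(x_j,t_j)$ and $\beta_j:=B(x_j,t_j)>0$. As $F\le\alpha\log\sigma$, we have $\sigma_j\to\infty$, and hence $\beta_j\to0$.

We rescale so that $t_j$ becomes $-1$ and $\sigma_j$ becomes $\frac m2$, and we pass to a convergent subsequence. The curvature operator at $(x_j,t_j)$ has a negative eigenvalue, because $\beta_j>0$. The limit must therefore be a quotient of $\bar g$. We pull the flows back to the cylinder, using the covering map and the maps that realize the convergence. This defines $g_j$.

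For large $j$, the image of $\Omega_L$ lies in $\{\sigma\ge\sigma_0\}$, and $b>0$ on $\Omega_L$. There, the inequality $F\le F(x_j,t_j)$ is equivalent to $B\le b$. Thus $S\ge0$. At $z$ we have $b=B>0$, so $S$ has a null vector.
\end{proof}

From now on, we write $\beta=\beta_j$ and omit the index $j$. Every estimate is made on a fixed region $\Omega_L$, for $j$ sufficiently large. The constants $c,C>0$ may depend on $L$ but not on $j$, and $o(1)$ denotes a quantity tending to zero uniformly on $\Omega_L$. Since $\sigma\to\frac m{2|t|}$ smoothly, the definition~\eqref{eq:b} gives
\begin{equation}\label{eq:db}
b=(1+o(1))\beta,\qquad\partial_tb=-\frac{\alpha+o(1)}{|t|}\,\beta^2,\qquad|\nabla b|+|\nabla^2b|=o(1)\beta^2 .
\end{equation}

Let $\mu_1,\theta,r\ge0$ be the functions associated with $S$ by~\eqref{eq:theta-r}. The first $m$ eigenvalues of $S$ are separated from the others, so $\theta$ is smooth.

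\begin{lemma}\label{lem:system}
On $\Omega_L$, we have
\begin{align}
(\partial_t-\Delta)\mu_1&\ge c\,\theta-C\beta r-C\beta^2,\label{eq:mu}\\
(\partial_t-\Delta)\theta&\ge c\,r-C\beta^2,\label{eq:theta}
\end{align}
where~\eqref{eq:mu} holds in the barrier sense.
\end{lemma}

\begin{proof}
By~\eqref{eq:BW} and~\eqref{eq:db},
\[
(\partial_t-\Delta)S=\cQ(S)-2b\,\Ric(S)\owedge\Ric(S)+O(\beta^2).
\]
Fix a point, and extend the eigenvectors $\omega_1,\dots,\omega_m$ by parallel transport along radial geodesics and in time. The functions $\la S\omega_1,\omega_1\rg$ and $\sum_{i\le m}\la S\omega_i,\omega_i\rg$ touch $\mu_1$ and $\theta$ from above at this point. There, $(\partial_t-\Delta)\la S\omega_i,\omega_i\rg=\la((\partial_t-\Delta)S)\omega_i,\omega_i\rg$.

We now apply Proposition~\ref{prop:algebra} to $2(m-1)|t|S$. Properties (i) and (ii) give~\eqref{eq:mu}. Properties (i) and (iii) give~\eqref{eq:theta}, since the error $C\beta r$ is absorbed by $c\,r$ for large $j$.
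\end{proof}

We only know that $\mu_1$ vanishes at one point. The next result shows that $r$ is then of order $\beta^2$ on average throughout the past.

\begin{proposition}\label{prop:L1}
The functions $\beta^{-2}r$ are bounded in $L^1_{\mathrm{loc}}(\bS^m\times\bR\times(-\infty,-1))$, uniformly in $j$.
\end{proposition}

\begin{proof}
Fix $L$. The function $\mu_1\ge0$ vanishes at $z$, so~\eqref{eq:mu} gives $c\,\theta\le C\beta r+C\beta^2$ at $z$. Since $r$ is bounded, $\theta(z)\le C\beta$.

We set $\Psi:=\mu_1+A\beta\theta$, where $A$ is a large constant independent of $j$. In the sum of~\eqref{eq:mu} and $A\beta$ times~\eqref{eq:theta}, the coefficient of $r$ is nonnegative. Therefore
\[
\Psi\ge0,\qquad\Psi(z)\le C\beta^2,\qquad(\partial_t-\Delta)\Psi\ge c\,\theta-C\beta^2 .
\]
Let $f$ solve $(\partial_t-\Delta)f=\theta$ on $\Omega_L$, with zero values on the parabolic boundary. The maximum principle gives $c\,f\le\Psi+C\beta^2(t+L)$. Hence
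\[
\iint_{\Omega_L}G_j\,\theta\,dV\,dt=f(z)\le C\beta^2,
\]
where $G_j$ is the Dirichlet heat kernel of $(\Omega_L,g_j)$ with pole at $z$. The metrics converge smoothly, so $G_j$ has a positive lower bound, independent of $j$, on each compact subset of the interior of $\Omega_L$. As $L$ is arbitrary, $\beta^{-2}\theta$ is bounded in $L^1_{\mathrm{loc}}$.

Finally, let $\phi\ge0$ be a smooth function with compact support in $\{t<-1\}$. Integrating~\eqref{eq:theta} against $\phi$ gives
\[
c\iint r\phi\,dV\,dt\le\iint\theta\,(-\partial_t\phi-\Delta\phi+\sigma\phi)\,dV\,dt+C\beta^2\le C\beta^2 ,
\]
where the last constant depends on $\phi$. This proves the assertion.
\end{proof}

\section{The gradient term}\label{sec:gradient}

Let $\lambda_1\le\dots\le\lambda_n$ be the Ricci eigenvalues of $g_j$, with orthonormal eigenvectors $e_1,\dots,e_n$. On $\Omega_L$, we have $\lambda_1=o(1)$ and $\lambda_p=\frac{1+o(1)}{2|t|}$ for $p\ge2$. In particular, $\lambda_1$ is smooth. So is $e:=e_1$, once we choose its sign so that $e\to\partial_s$. We define
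\[
a:=\frac b{1+(n-2)b},\qquad q:=\lambda_1+a\sigma .
\]
By~\eqref{eq:ric-ell}, we have $r=(1+(n-2)b)\,q$, so that $0\le q\le r$. Since $\frac1a=\frac1b+n-2$, the estimates~\eqref{eq:db} also hold with $a$ in place of $b$.

We compute the evolution of $q$ with exact constants.

\begin{lemma}\label{lem:q}
On $\Omega_L$, we have
\begin{equation}\label{eq:q}
(\partial_t-\Delta)(|t|q)\ge(1-o(1))|\nabla e|^2-\frac{m(\alpha-1)+o(1)}{2|t|}\,\beta^2-o(1)\,q .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\Ric(e)=\lambda_1e$ gives $(\nabla_i\Ric)(e,e_p)=(\lambda_1-\lambda_p)\la\nabla_ie,e_p\rg$ for $p\ge2$. Hence~\eqref{eq:traces} implies
\[
(\partial_t-\Delta)\lambda_1=2\sum_{p\ge2}R_{1p1p}\lambda_p+2\sum_{i}\sum_{p\ge2}(\lambda_p-\lambda_1)\la\nabla_ie,e_p\rg^2 .
\]
The last sum equals $\frac{1+o(1)}{|t|}|\nabla e|^2$. In the first sum, we substitute $R_{1p1p}=S_{1p1p}-b(\lambda_1+\lambda_p)$ to obtain
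\[
2\sum_{p\ge2}R_{1p1p}\lambda_p=2\sum_{p\ge2}S_{1p1p}\lambda_p-2b|\Ric|^2-2b\lambda_1\sigma+4b\lambda_1^2 .
\]
The numbers $S_{1p1p}$ are nonnegative, and their sum is $r\ge q$. Moreover, $-2b\lambda_1\sigma=2ab\sigma^2-2b\sigma q$. Discarding $4b\lambda_1^2$, we arrive at
\[
(\partial_t-\Delta)\lambda_1\ge\frac{1-o(1)}{|t|}\bigl(q+|\nabla e|^2\bigr)-2b|\Ric|^2+2ab\sigma^2 .
\]
Next,~\eqref{eq:traces} and~\eqref{eq:db} give
\[
(\partial_t-\Delta)(a\sigma)=2a|\Ric|^2-\frac{\alpha m+o(1)}{2t^2}\,\beta^2 .
\]
When we add these relations, the terms of first order in $\beta$ cancel. Indeed, $a-b=-(m-1)ab$, while $|\Ric|^2=\frac{m+o(1)}{4t^2}$ and $\sigma^2=\frac{m^2+o(1)}{4t^2}$. Thus
\[
2(a-b)|\Ric|^2+2ab\sigma^2=\frac{m^2-m(m-1)+o(1)}{2t^2}\,\beta^2=\frac{m+o(1)}{2t^2}\,\beta^2 .
\]
We conclude that
\[
(\partial_t-\Delta)q\ge\frac{1-o(1)}{|t|}\bigl(q+|\nabla e|^2\bigr)-\frac{m(\alpha-1)+o(1)}{2t^2}\,\beta^2 .
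\]
The assertion follows from $\partial_t(|t|q)=|t|\,\partial_tq-q$.
\end{proof}

\begin{proposition}\label{prop:limit}
There exist a nonnegative Radon measure $U$ and a function $w\in L^2_{\mathrm{loc}}$ on $\bR\times(-\infty,-1)$ such that, in the sense of distributions,
\begin{equation}\label{eq:limit}
\partial_tU-\partial_s^2U\ge\frac{w^2}m-\frac{m(\alpha-1)}{2|t|},\qquad\partial_sw=\frac m{2|t|}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:L1}, the functions $\beta^{-2}q$ are bounded in $L^1_{\mathrm{loc}}$. Integrating~\eqref{eq:q} against cutoff functions shows that $\beta^{-1}\nabla e$ is bounded in $L^2_{\mathrm{loc}}$.

Let $d\bar\mu$ be the product of $ds\,dt$ with the invariant probability measure on $\bS^m$. After passing to a subsequence, the measures $\beta^{-2}|t|q\,d\bar\mu$ converge weakly, and the functions $\beta^{-1}\dv e$ converge weakly in $L^2_{\mathrm{loc}}$ to a function $W$. Let $U$ be the push-forward of the limit measure to the $(s,t)$-plane, and let $w$ be the average of $W$ over $\bS^m$.

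Fix $\phi=\phi(s,t)\in C_c^\infty(\bR\times(-\infty,-1))$. Let $v(t)$ be the volume of the spherical factor of $\bar g(t)$, and put $\tilde\phi:=\phi/v$. Then $v^{-1}dV\,dt=(1+o(1))\,d\bar\mu$ and $v'=-\frac m{2|t|}v$. Consequently,
\[
-\partial_t\tilde\phi-\Delta\tilde\phi+\sigma\tilde\phi=v^{-1}\bigl(-\partial_t\phi-\partial_s^2\phi+o(1)\bigr).
\]
Suppose first that $\phi\ge0$. We multiply~\eqref{eq:q} by $\beta^{-2}\tilde\phi$ and integrate by parts. Since $e$ has unit length, $\dv e$ is a trace over the $m$-dimensional space $e^\perp$, and so $|\nabla e|^2\ge\frac1m(\dv e)^2$. The $L^1_{\mathrm{loc}}$ bound shows that the error terms tend to zero. By weak lower semicontinuity,
\[
-\int(\partial_t\phi+\partial_s^2\phi)\,dU\ge\int\phi\,\Bigl(\frac{W^2}m-\frac{m(\alpha-1)}{2|t|}\Bigr)d\bar\mu .
\]
Jensen's inequality now gives the first relation in~\eqref{eq:limit}.

For the second relation, we use the Bochner formula
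\[
\dv\bigl(\nabla_ee-(\dv e)\,e\bigr)=\lambda_1+\tr(\nabla e\circ\nabla e)-(\dv e)^2 .
\]
We multiply it by $\beta^{-1}\tilde\phi$, where $\phi$ is now arbitrary, and integrate by parts in space. We have $\nabla\phi=(\partial_s\phi)\,e+o(1)$ and $\la\nabla_ee,e\rg=0$, so the left-hand side converges to $\int W\partial_s\phi\,d\bar\mu$. On the right-hand side, the quadratic terms contribute $O(\beta)$, while
\[
\beta^{-1}\lambda_1=\beta^{-1}q-\beta^{-1}a\sigma\to-\frac m{2|t|}\qquad\text{in }L^1_{\mathrm{loc}} .
\]
Therefore $\iint w\,\partial_s\phi\,ds\,dt=-\iint\frac m{2|t|}\phi\,ds\,dt$, as claimed.
\end{proof}

It remains to prove a Liouville theorem on the line.

\begin{lemma}\label{lem:liouville}
If $1<\alpha<2$, the system~\eqref{eq:limit} has no solution with $U\ge0$.
\end{lemma}

\begin{proof}
Suppose that a solution exists. Let $u$ and $\bar w$ be the convolutions of $U$ and $w$ with a fixed nonnegative mollifier supported in the unit disk. These functions are smooth for $t<-2$, and $u\ge0$. By Jensen's inequality,
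\[
\partial_tu-\partial_s^2u\ge\frac{\bar w^2}m-\frac{m(\alpha-1)}{2(|t|-1)} .
\]
Moreover, $\bar w$ is an affine function of $s$, with slope at least $\frac m{2(|t|+1)}$.

For $L>3$, the function
\[
u_L(s,t):=u(s,t)+\int_{|t|}^L\frac{m(\alpha-1)}{2(\tau-1)}\,d\tau
\]
is nonnegative on $\bR\times[-L,-3]$ and satisfies $\partial_tu_L-\partial_s^2u_L\ge\frac1m\bar w^2$. We compare it with the solution of the corresponding Dirichlet problem on $[-D,D]\times[-L,-3]$, with zero data, and let $D\to\infty$. This yields
\[
u_L(0,-3)\ge\frac1m\int_3^L\int_\bR\frac{e^{-s^2/4(\tau-3)}}{\sqrt{4\pi(\tau-3)}}\,\bar w(s,-\tau)^2\,ds\,d\tau .
\]
The Gaussian has variance $2(\tau-3)$. Hence the inner integral is at least $2(\tau-3)\frac{m^2}{4(\tau+1)^2}$, whatever the constant term of $\bar w$ may be. Consequently,
\[
u(0,-3)\ge\frac m2\int_3^L\Bigl(\frac{\tau-3}{(\tau+1)^2}-\frac{\alpha-1}{\tau-1}\Bigr)d\tau .
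\]
Since $\alpha<2$, the right-hand side tends to infinity as $L\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Proposition~\ref{prop:limit} and Lemma~\ref{lem:liouville} contradict the assumption that $F$ is unbounded above. Thus, for every $\alpha'\in(1,2)$, there is a constant $K$ such that $B\le(\alpha'\log\sigma-K)^{-1}$ whenever $\sigma$ is sufficiently large. Given $\alpha\in(0,2)$, we choose $\alpha'>\alpha$. Then $B\le(\alpha\log\sigma)^{-1}$ for large $\sigma$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:main} and Corollary~\ref{cor:ricci}]
By Proposition~\ref{prop:standard}, Theorem~\ref{thm:technical} applies. Fix $\alpha<2$, and let $b=(\alpha\log\sigma)^{-1}$. For large $\sigma$, we have $\ell_b(R)\ge0$. By~\eqref{eq:ric-ell}, this implies $\Ric\ge-b\sigma g$, which gives the estimate in Corollary~\ref{cor:ricci}.

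Now consider any sequence of points at which $\sigma\to\infty$ and $\nu<0$, and let $\omega$ be a unit eigenvector for $\nu$. Along a subsequence, $R/\sigma$ converges to the curvature operator of a cylinder, and $\omega$ converges to an element of its kernel. On this kernel, $\Ric\owedge\id$ is multiplication by $\frac1m\scal$. Therefore
\[
\nu\ge-b\,\la(\Ric\owedge\id)\omega,\omega\rg=-\frac{1+o(1)}{\alpha m}\,\frac\sigma{\log\sigma}.
\]
Since $\alpha<2$ is arbitrary, the estimate in Theorem~\ref{thm:main} follows.
\end{proof}

\section{Sharpness of the estimate}\label{sec:sharp}

A rotationally symmetric metric $ds^2+\psi(s)^2g_{\bS^m}$ has curvature operator with eigenvalues
\[
K_0=-\frac{\psi_{ss}}\psi,\qquad K_1=\frac{1-\psi_s^2}{\psi^2}.
\]
For $n\ge4$, its isotropic curvatures lie between $4K_1$ and $2(K_0+K_1)=\psi^{-2}(2-(\psi^2)_{ss})$. Thus the metric is PIC wherever $|\psi_s|<1$ and $(\psi^2)_{ss}<2$.

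Angenent and Knopf~\cite{AK04} construct reflection symmetric neckpinches on $\bS^n$ for every $n\ge3$. Their initial profiles are obtained by rounding the corners of
\[
\psi(s)=\min\bigl\{\cos s,\ \sqrt{A_0+A_1s^2}\bigr\},
\]
where $0<A_1<\frac12$ and $A_0>0$ is small. These metrics are round near the poles. Elsewhere, both branches satisfy the two inequalities above. The corners are concave, so the rounding can be done preserving these inequalities. Hence the initial metrics can be taken to be PIC when $n\ge4$, and Theorem~\ref{thm:main} applies to the resulting flows.

Let $s$ now denote the signed distance from the neck at time $t$, and set $y=s/\sqrt{T-t}$ and $\tau=-\log(T-t)$. The rescaled flows converge smoothly to the cylinder near the neck~\cite{AK04}. By the main theorem of~\cite{AK07},
\begin{equation}\label{eq:AK}
\psi=\sqrt{2(m-1)(T-t)}\,\Bigl(1+\frac{y^2-2}{8\tau}+o\Bigl(\frac1\tau\Bigr)\Bigr)
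\end{equation}
uniformly for $|y|\le1$, as $t\to T$.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:main} and Corollary~\ref{cor:ricci}]
We apply the mean value theorem to the second difference of~\eqref{eq:AK} at $y=-1,0,1$. For each $t$ near $T$, this gives a point with $|y|\le1$ at which
\[
K_0=-\frac{1+o(1)}{4\tau(T-t)} .
\]
At this point, $\sigma=\frac{m+o(1)}{2(T-t)}$, and so $\log\sigma=(1+o(1))\tau$. Therefore
\[
\nu=K_0=-\frac{1+o(1)}{2m}\,\frac\sigma{\log\sigma},\qquad
\Ric(\partial_s,\partial_s)=mK_0=-\frac{1+o(1)}2\,\frac\sigma{\log\sigma}.
\]
This shows that both constants are optimal.
\end{proof}

We finally explain why invariant sets for Hamilton's ODE cannot give the sharp constant. On rotationally symmetric operators, the ODE reads
\[
K_0'=2K_0^2+2(m-1)K_0K_1,\qquad K_1'=2(m-1)K_1^2+2K_0^2 .
\]
If $-K_1<K_0<0$ initially, then $K_1\to\infty$, and the ratio $x=-K_0/K_1$ satisfies
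\[
\frac{dx}{d\log K_1}=-\frac{x^2(1+x)}{m-1+x^2}.
\]
It follows that $x\log K_1\to m-1$. Hence $K_0=-(1+o(1))\frac\sigma{m\log\sigma}$ along this trajectory. This is twice the bound in Theorem~\ref{thm:main}, and for $n=3$ it agrees with~\eqref{eq:HI}.

\begin{thebibliography}{BDNS23}

\bibitem[AK04]{AK04} S.~Angenent and D.~Knopf, \emph{An example of neckpinching for Ricci flow on $S^{n+1}$}, Math. Res. Lett. \textbf{11} (2004), 493--518.

\bibitem[AK07]{AK07} S.~Angenent and D.~Knopf, \emph{Precise asymptotics of the Ricci flow neckpinch}, Comm. Anal. Geom. \textbf{15} (2007), 773--844.

\bibitem[BW08]{BW08} C.~B\"ohm and B.~Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. (2) \textbf{167} (2008), 1079--1097.

\bibitem[Bre19]{Bre19} S.~Brendle, \emph{Ricci flow with surgery on manifolds with positive isotropic curvature}, Ann. of Math. (2) \textbf{190} (2019), 465--559.

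\bibitem[BDNS23]{BDNS23} S.~Brendle, P.~Daskalopoulos, K.~Naff, and N.~\v{S}e\v{s}um, \emph{Uniqueness of compact ancient solutions to the higher-dimensional Ricci flow}, J. Reine Angew. Math. \textbf{795} (2023), 85--138.

\bibitem[BN23]{BN23} S.~Brendle and K.~Naff, \emph{Rotational symmetry of ancient solutions to the Ricci flow in higher dimensions}, Geom. Topol. \textbf{27} (2023), 153--226.

\bibitem[BT26]{BT26} S.~Brendle and R.~Tsiamis, \emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325 (2026).

\bibitem[CZ06]{CZ06} B.-L.~Chen and X.-P.~Zhu, \emph{Ricci flow with surgery on four-manifolds with positive isotropic curvature}, J. Differential Geom. \textbf{74} (2006), 177--264.

\bibitem[Che24]{Che24} Z.~Chen, \emph{Manifolds with positive isotropic curvature of dimension at least nine}, arXiv:2410.21078 (2024).

\bibitem[Cho26]{Cho26} J.~H.~Cho, \emph{Pinching cones for positive isotropic curvature in dimensions seven and eight}, arXiv:2608.26598 (2026).

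\bibitem[FK92]{FK92} S.~Filippas and R.~V.~Kohn, \emph{Refined asymptotics for the blowup of $u_t-\Delta u=u^p$}, Comm. Pure Appl. Math. \textbf{45} (1992), 821--869.

\bibitem[Ham86]{Ham86} R.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem[Ham95]{Ham95} R.~Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem[Ham97]{Ham97} R.~Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. \textbf{5} (1997), 1--92.

\bibitem[HK17]{HK17} R.~Haslhofer and B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. \textbf{70} (2017), 511--546.

\bibitem[Ive93]{Ive93} T.~Ivey, \emph{Ricci solitons on compact three-manifolds}, Differential Geom. Appl. \textbf{3} (1993), 301--307.

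\bibitem[Per02]{Per02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159 (2002).

\bibitem[Whi03]{Whi03} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003), 123--138.

\bibitem[Zha15]{Zha15} Z.~Zhang, \emph{Generalization of the Hamilton--Ivey estimate to the higher dimensional Ricci flow with a vanishing Weyl tensor}, J. Math. Anal. Appl. \textbf{426} (2015), 774--782.

\end{thebibliography}

\end{document}
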